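\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}

\title{Transvections and the Cohomology of\\ Extraspecial Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

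\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the extraspecial group of order $p^{2n+1}$ and exponent~$p$.
For all $p\geq5$ and all~$n$ we determine the mod-$p$ cohomology ring of~$G$
modulo its nilradical. It is an explicit ring of piecewise polynomial
functions, and all its elements come from algebraic cycles. For every odd~$p$
the same ring is the image of the Chow ring. When $n\geq2$ it is not generated
by Chern classes and transfers.
\end{abstract}

\paragraph{Introduction}
Quillen's calculation of the cohomology of the extraspecial $2$-groups
\cite{Quillen:mod-2} has no known counterpart at odd primes. Let $p$ be odd,
and let $G$ be extraspecial of order $p^{2n+1}$ and exponent~$p$. For $n=1$ the
cohomology ring was found by Lewis \cite{Lewis} and Leary \cite{Leary}. For
general~$n$, attention has centred on the quotient $h^*(G)$ of
$\rH^*(G,\F_p)$ by its nilradical. Tezuka and Yagita \cite{TY} described a
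subring $\cT[\zeta]$ which contains some power of every element; see also the
survey \cite{BC}. Here $\cT$ is generated by first Chern classes, and $\zeta$
is the top Chern class of a faithful irreducible representation.

Green and Leary \cite{GL} took up the problem of finding $h^*(G)$ itself. They
studied the other non-nilpotent Chern classes $\kappa_0,\dots,\kappa_{n-1}$ of
that representation, and their main theorem gives $\kappa_r^{tp^r}\in\cT$ for
$t\geq2^{n-r}$. Green \cite{Green} then found a presentation of the Chern
subring for $n=2$. Green and Minh \cite{GM} enlarged the Chern subring using
transfers, and showed that $\kappa_r^p\in\cT$. Minh \cite{Minh} decided exactly
which monomials in the~$\kappa_r$ lie in~$\cT$, and determined the symplectic
invariants of~$\cT$. These results all concern subrings of $h^*(G)$. For the
integral and Brown--Peterson cohomology when $n=2$, see Yagita \cite{Yagita}.

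In this paper we determine the whole of $h^*(G)$, for every $n$ and every
$p\geq5$. The quotient $E$ of $G$ by its centre is a symplectic space. Consider
families $f=(f_I)$, consisting of one polynomial on each Lagrangian subspace
$I$ of~$E$. Let $\cR$ be the ring of those families with the following
property. For each totally isotropic subspace $U$ of dimension $n-1$, there are
polynomials $s,s'$ on~$E$ such that
\[
f_I=s|_I+s'|_I\,t_I^{p-1}\qquad\text{for all Lagrangians $I\supset U$,}
\]
where $t_I$ is a nonzero linear form on $I$ which vanishes on~$U$. The main
result, Theorem~\ref{thm:main}, states that
\[
h^*(G)=\cR[\zeta]\qquad\text{for $p\geq5$,}
\]
and that $\cR[\zeta]$ is the image of the Chow ring of $BG$ for every odd~$p$.

The restrictions $s'|_U$, which we call residues, vanish precisely when
$f\in\cT$. In Theorem~\ref{thm:powers} we deduce that $\cT[\zeta]$ contains the
$p$th power of every class, and we recover Minh's criterion.
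Theorem~\ref{thm:theta} locates the first element of $\cR$ outside~$\cT$, in
cohomological degree $2(p^n-2p^{n-1}+1)$. For $n\geq2$ this is below the
degrees of all the~$\kappa_r$ and of all non-nilpotent transfers. So Chern
classes and transfers fail to generate even the integral cohomology modulo
nilpotents (Corollary~\ref{cor:notch}). This answers a question left open
in~\cite{GM}.

The upper bound for $h^*(G)$ comes from the group of order~$p^3$. The real
problem is to construct enough classes, and we do this by division. Let $\tau$
be a symplectic transvection, with fixed hyperplane $x=0$. We show that
$\tau w-w$ is divisible by~$x$, both for $w$ in the Chow ring
(Proposition~\ref{prop:chow}) and for $w$ in~$\cR$
(Proposition~\ref{prop:divide}). We then show that all of~$\cR$ is reached from
the transfers by such divisions (Proposition~\ref{prop:criterion}). The
operators $(\tau-1)/x$ on a polynomial ring are those of Demazure
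\cite{Demazure}, and ideals stable under them were studied by Kac and Peterson
\cite{KP}. The transfer calculation we use is due to Green and Minh.

Two things are left undone. For $p=3$ the ring $h^*(G)$ is larger than
$\cR[\zeta]$ already when $n=1$ (see \cite{Leary}, \cite{GM}), and we do not
determine it. Also, our description is by congruences: we extract a list of
generators for $n=2$ (Corollary~\ref{cor:n2}), but give no presentation for
general~$n$.

\paragraph{Extraspecial groups}
Throughout, $p$ is odd, $\F=\F_p$ and $\omega=\exp(2\pi i/p)$. Classes of odd
degree are nilpotent, so \emph{from now on all degrees are halved}. Thus
$h^*(A)$ is the symmetric algebra $S(A^*)$, with its usual grading, when $A$ is
elementary abelian.

For an $m$-dimensional $\F$-vector space $W$, the Dickson invariants are
defined by
\[
\prod_{w\in W}(X-w)=\sum_{r=0}^m(-1)^{m-r}D_r(W)X^{p^r}.
\]
So $D_m(W)=1$, and $D_r(W)$ has degree $p^m-p^r$. By Dickson's theorem (see
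\cite{Benson}), $D_0(W),\dots,D_{m-1}(W)$ are algebraically independent and
generate $S(W)^{\GL(W)}$. Write $\Delta(W)$ for a product of nonzero vectors,
one from each line in~$W$.

Let $z$ generate the centre $Z$ of $G$, and let $\psi\colon G\to E=G/Z$ be the
projection. The symplectic form $b$ on~$E$ is defined by
$ghg^{-1}h^{-1}=z^{b(\psi g,\psi h)}$. The maximal elementary abelian subgroups
of~$G$ are the groups $M_I=\psi^{-1}(I)$, where $I$ is a Lagrangian, that is, a
totally isotropic subspace of dimension~$n$.

Let $\rho$ be the irreducible representation of degree $p^n$ on which $z$ acts
as~$\omega$. Put $\zeta=c_{p^n}(\rho)$ and
$\kappa_r=(-1)^{n-r}c_{p^n-p^r}(\rho)$. Choose $\gamma\in M_I^*$ with
$\gamma(z)=1$. By \cite{GL}, the restrictions of $\kappa_r$ and $\zeta$ to
$M_I$ are $D_r(I^*)$ and $\prod_{\phi\in I^*}(\gamma+\phi)$. Moreover these
classes and the first Chern classes generate the Chern subring of $h^*(G)$.

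Conjugation in $G$ fixes $I^*$ pointwise and translates $\gamma$ by all the
elements of~$I^*$. The ring of invariants in $S(M_I^*)$ is therefore the
polynomial ring $S(I^*)[\zeta]$. By Quillen's theorem \cite{Quillen}, a class
is nilpotent if its restriction to every elementary abelian subgroup is. Hence
restriction gives an embedding
\[
h^*(G)\subseteq\cP[\zeta],\qquad\text{where}\quad\cP=\prod_I S(I^*).
\]
Write $S=S(E^*)$, and let $\cT$ be the image of $S$ in~$\cP$. We allow $n=0$,
when $G=Z$ and $\cT=\cP=\F$. We need two known results.

\begin{theorem}[Tezuka--Yagita \cite{TY}; see also \cite{BC}]\label{thm:TY}
Let $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ be dual to a symplectic basis
of~$E$, and put $\xi_r=\sum_i(\alpha_i\beta_i^{p^r}-\alpha_i^{p^r}\beta_i)$.
The kernel of $S\to\cT$ contains $\xi_r$ for every $r\geq1$, and is generated
by $\xi_1,\dots,\xi_n$.
\end{theorem}

As $\cT$ has Krull dimension $n$, it is a complete intersection. In particular
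it is Gorenstein and Cohen--Macaulay.

\begin{theorem}[Lewis \cite{Lewis}, Leary \cite{Leary}]\label{thm:p3}
Let $n=1$. The image of $\rH^*(G,\mathbb Z)$ in $h^*(G)$ is generated by $\cT$,
$\kappa_0$ and~$\zeta$. If $p\geq5$ then these generate all of $h^*(G)$.
\end{theorem}

\paragraph{Residues}
Let $\cU$ be the set of totally isotropic subspaces of dimension $n-1$. Each
$U\in\cU$ lies in $p+1$ Lagrangians. Put $\cP_U=\prod_{I\supset U}S(I^*)$, and
write $f_{(U)}$ for the image in $\cP_U$ of $f\in\cP$. Let $\cT_U$ be the image
of $S$ in~$\cP_U$. For $I\supset U$ choose a nonzero $t_I\in I^*$ vanishing
on~$U$. The element $\eps_U=(t_I^{p-1})_I$ of $\cP_U$ does not depend on these
choices. Define
\[
\cR_U=\cT_U+\cT_U\eps_U,\qquad
\cR=\{f\in\cP: f_{(U)}\in\cR_U\text{ for all }U\in\cU\}.
\]
The components of any $f\in\cR_U$ have a common restriction $\bar f$ to~$U$.

\begin{lemma}\label{lem:local}
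Let $U\in\cU$.
\begin{enumerate}
\item $\cR_U$ is a ring. The formula $\res_U(s+s'\eps_U)=s'|_U$, for
$s,s'\in S$, defines an $S$-linear map $\cR_U\to S(U^*)$ with kernel $\cT_U$,
and
\begin{equation}\label{eq:leibniz}
\res_U(fg)=\bar f\,\res_U(g)+\bar g\,\res_U(f).
\end{equation}
\item Suppose that $f\in\cP_U$ vanishes except in its $I$th component. Then
$f\in\cT_U$ if and only if $t_I^p$ divides $f_I$, and $f\in\cR_U$ if and only
if $t_I^{p-1}$ divides~$f_I$. In the latter case
$\res_U(f)=(f_I/t_I^{p-1})|_U$.
\item If $s\in S$ and $s|_U\neq0$, then $s$ acts injectively on $\cP_U/\cT_U$
and on $\cP_U/\cR_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $n=1$, so that $U=0$. In each degree $\cP$ has dimension $p+1$. A
binary form of degree $j$ which vanishes on more than $j$ lines is zero, so
$\cT$ has dimension $\min(j+1,p+1)$ in degree~$j$. Hence $\cT$ and $\cP$ agree
in degrees at least~$p$, and $\cT$ has codimension one in degree $p-1$.

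Regard an element of $\cP$ of degree $p-1$ as a function on $E\setminus\{0\}$,
and sum its values. The sum is $0$ for elements of~$\cT$. It is $-1$
for~$\eps_0$, and also for $t_I^{p-1}$ extended by zero. So
$\cR=\cT\oplus\F\eps_0$, and all the assertions follow.

In general, choose a hyperbolic plane $H$ with $U^\perp=U\oplus H$. Then
$\cT_U\subset\cR_U\subset\cP_U$ are obtained from the corresponding rings
for~$H$ by tensoring with $S(U^*)$. This gives the first two parts. For the
third, filter by degree in the second tensor factor. Both quotients then have
finite filtrations whose factors are free over $S(U^*)$, and $s$ acts on the
factors as~$s|_U$.
\end{proof}

So $\cR$ is a graded subring of $\cP$. For $f\in\cR$ we call
$\res_U(f)=\res_U(f_{(U)})$ the \emph{residue} of $f$ along~$U$. It lowers
degrees by $p-1$.

Let $\cQ$ be the product of the fraction fields of the $S(I^*)$, which is the
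total quotient ring of~$\cT$. Let $\fa$ be the ideal of $\cT$ generated by the
$\Delta(W)$, for the $n$-dimensional subspaces $W$ of~$E^*$.

\begin{prop}\label{prop:S2}
An element $f$ of $\cP$ lies in $\cT$ if and only if $f_{(U)}\in\cT_U$ for all
$U\in\cU$. Moreover, $\cR=\{f\in\cQ:\fa f\subseteq\cT\}$.
\end{prop}

\begin{proof}
Since $\cT$ is Cohen--Macaulay, an element of $\cQ$ lies in $\cT$ if and only
if it does so after localization at each prime $\fp$ of height one. Write
$\fp_U$ for the ideal of elements vanishing on~$U$.

Suppose that $\fp$ is none of the $\fp_U$. Two Lagrangians meet in a subspace
of dimension less than~$n$, so $\fp$ contains the ideal of exactly one
Lagrangian~$I$. Hence $\cT_\fp=\cP_\fp$. Also $\fp$ contains no linear form
which is nonzero on~$I$, and so $\fa_\fp=\cT_\fp$.

Now let $\fp=\fp_U$. Then $\cT_\fp=(\cT_U)_\fp$ and $\cP_\fp=(\cP_U)_\fp$, and
the first assertion follows. Each $\Delta(W)$ vanishes on~$U$. Let $\phi$ be a
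nonzero linear form vanishing on~$U$, and take $W=W_0\oplus\F\phi$, where $W_0$
maps isomorphically to~$U^*$. Then $\Delta(W)$ is $\phi$ times a unit
of~$\cT_\fp$. Thus $\fa_\fp$ is the maximal ideal of the one-dimensional
Gorenstein ring~$\cT_\fp$, and so $(\cT_\fp:\fa_\fp)/\cT_\fp$ has length one.
It contains the nonzero class of~$\eps_U$, whence
$\cT_\fp:\fa_\fp=(\cR_U)_\fp$.

This shows that $\fa\cR\subseteq\cT$. Conversely, if $\fa f\subseteq\cT$ then
$f$ lies in $\cP_\fp$ for every $\fp$ of height one, and so in the normal
ring~$\cP$. Then $f_{(U)}\in\cR_U$ by part~3 of Lemma~\ref{lem:local}.
\end{proof}

In particular, $\cT$ consists of the elements of $\cR$ whose residues all
vanish. By (\ref{eq:leibniz}), it contains the $p$th power of every element
of~$\cR$. When $U$ is understood, we write $d_r=D_r(U^*)$. Thus $d_{n-1}=1$,
and we put $d_{-1}=0$.

\begin{lemma}\label{lem:kappa}
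For $0\leq r\leq n-1$ we have $\kappa_r\in\cR$, with $\bar\kappa_r=d_{r-1}^p$
and $\res_U(\kappa_r)=d_0^{p-1}d_r$.
\end{lemma}

\begin{proof}
Put $F(X)=\sum_{r=0}^n(-1)^{n-r}\kappa_rX^{p^r}$, where $\kappa_n=1$, and put
$F_U(X)=\prod_{u\in U^*}(X-u)$. Lift $U^*$ to a subspace of~$E^*$. In
$\cP_U[X]$ we have
\[
F(X)=\prod_{u\in U^*}\bigl((X-u)^p-\eps_U(X-u)\bigr).
\]
So the coefficients of $F$ lie in $\cR_U$, and $\bar F=F_U^p$. By
(\ref{eq:leibniz}),
\[
\res_U F=-F_U(X)\sum_{u\in U^*}\bigl(F_U(X)/(X-u)\bigr)^{p-1}.
\]
The left side has degree at most $p^{n-1}$ in $X$, so the sum is independent
of~$X$. Setting $X=0$ shows that it equals $d_0^{p-1}$. Now compare
coefficients.
\end{proof}

\paragraph{Maximal subgroups}
Let $e$ be a nonzero element of $E$, and let $x$ be the linear form $b(e,-)$.
Every nonzero linear form arises in this way. Choose $e'$ with $x(e')=1$, and
let $E'$ be the orthogonal complement of $\langle e,e'\rangle$. Let $y$ be the
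linear form which takes the value $1$ on~$e$ and vanishes on $E'$ and~$e'$. We
write $G'=\psi^{-1}(E')$, and use primes for the objects attached to~$G'$. The
maximal subgroup $K=\psi^{-1}(\ker x)$ is $G'\times\langle\tilde e\rangle$,
where $\tilde e$ is a lift of~$e$.

The form $x$ vanishes on a Lagrangian $I$ if and only if $e\in I$, and then
$I=I'\oplus\F e$ for a Lagrangian $I'$ of~$E'$. Keeping only these components
of $f\in\cP$ gives an element $f_e$ of $\cP'[y]$. Conversely, we regard
$\cP'[y]$ as an ideal of $\cP$ by extending by zero. Define $V\in\cP'[y]$ by
\[
V_I=\prod_{\phi\in I'^*}(y-\phi).
\]
This is monic in $y$, of degree $p^{n-1}$. By Lemma~\ref{lem:kappa} it lies in
$\cR'[y]$, and so $V^p\in\cT'[y]$. We shall often use the fact that division by
a monic polynomial does not enlarge the ring of coefficients.

The subspaces $U\in\cU$ are of three kinds.
\begin{enumerate}
\item[(i)] $e\in U$. Then $U=U'\oplus\F e$ with $U'\in\cU'$, every Lagrangian
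containing $U$ contains~$e$, and $\cR_U=\cR'_{U'}[y]$. The conditions that
these $U$ impose on $f$ say exactly that $f_e\in\cR'[y]$.
\item[(ii)] $e\notin U$, but $x|_U=0$. Then $I=U+\F e$ is the only Lagrangian
containing both $U$ and~$e$. The $U$ of this kind inside a given $I$ are the
zero sets of the factors $y-\phi$ of~$V_I$. We write $t_U$ for the factor which
vanishes on~$U$.
\item[(iii)] $x|_U\neq0$. Then no Lagrangian contains both $U$ and~$e$.
\end{enumerate}

\begin{lemma}\label{lem:max}\leavevmode
\begin{enumerate}
\item The map $f\mapsto f_e$ sends $\cT$ onto $\cT'[y]$, with kernel $x\cT$.
\item $\Ann_\cR(x)=V^{p-1}\cR'[y]$.
\item If $f\in\cR$ has degree less than $p^n-p^{n-1}$ and $xf\in\cT$, then
$f\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:TY}, applied to $E$ and to $E'$, gives
$\cT/x\cT=S'[y]/(\xi'_1,\dots,\xi'_n)=\cT'[y]$.

The annihilator of $x$ in $\cP$ is $\cP'[y]$. For $f$ in this ideal, the $U$ of
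kind (iii) impose no condition. Those of kind (i) require $f\in\cR'[y]$. Those
of kind (ii) require $V^{p-1}$ to divide~$f$, by Lemma~\ref{lem:local}. Part~2
follows, as $V$ is monic.

In part~3 we have $xf=xt$ for some $t\in\cT$, by part~1. Then $f-t$ lies in
$\Ann_\cR(x)$, which is zero in this degree.
\end{proof}

Parts of $h^*(G)$ can be obtained from $h^*(K)\subseteq\cP'[y][\zeta']$ by
transfer. The next lemma is essentially in \cite{GM}.

\begin{lemma}\label{lem:transfer}
Let $w\in\rH^*(K,\F)$. If the image of $w$ in $h^*(K)$ is $q\,\zeta'^{\,p-1}$
with $q\in\cP'[y]$, then the image of $\Cor_K^G(w)$ in $h^*(G)$ is
$-V^{p-1}q$. If $w$ has degree less than $p^n-p^{n-1}$, then $\Cor_K^G(w)$ is
nilpotent.
\end{lemma}

\begin{proof}
We apply the Mackey formula. If $e\notin I$, the restriction of $\Cor_K^G(w)$
to $M_I$ is a transfer from a proper subgroup of an elementary abelian group,
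and so is zero. If $e\in I$, it is the sum of the $G/K$-conjugates of~$w$.
Conjugation by the powers of a lift of~$e'$ fixes $I^*$, and sends $\gamma$ to
$\gamma+cy$ and hence $\zeta'$ to $\zeta'+cV$, for $c\in\F$. Finally,
$\sum_c(\zeta'+cV)^i$ is $0$ for $i<p-1$ and is $-V^{p-1}$ for $i=p-1$.
\end{proof}

\paragraph{Transvections}
With $e$ and $x$ as above, let $\tau$ be the transvection $v\mapsto v-x(v)e$.
As $e$ varies, these generate $\Sp(E)$. The group $\Sp(E)$ acts on $\cP$ by
pulling back functions. It preserves $\cT$ and~$\cR$, and its action is
compatible with residues. We have $\tau x=x$ and $\tau y=y-x$. For $s\in S$,
the difference $\tau s-s$ is divisible by~$x$, and we write $\partial s$ for
the quotient.

\begin{prop}\label{prop:divide}
For every $f\in\cR$, the element $\tau f-f$ lies in $x\cR$.
\end{prop}

\begin{proof}
Put $F=\tau f-f$. Since $\tau$ fixes $\ker x$ pointwise, $F_e=0$, and
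$\res_U(F)=0$ whenever $x|_U=0$. So if $U$ is of kind (ii), then $F_{(U)}$ lies
in $\cT_U$ and vanishes on $U+\F e$, which is the hyperplane $x=0$
of~$U^\perp$. Hence
\[
F_{(U)}=x\,q_U\qquad\text{for some $q_U\in\cT_U$.}
\]

We construct $g\in\cR$ with $xg=F$. If $e\notin I$, put $g_I=F_I/x$. This is a
polynomial, because $I\cap\ker x$ is of kind (ii). If $I=I'\oplus\F e$, let $L$
be the fraction field of $S(I'^*)$. By the Chinese remainder theorem there is a
unique $g_I\in L[y]$, of smaller degree in $y$ than $V^{p-1}$, such that
\begin{equation}\label{eq:crt}
g_I\equiv(q_U)_I\pmod{t_U^{p-1}}\qquad\text{for all $U\subset I$ of kind (ii).}
\end{equation}
These components form an element $g_e$ of $\cQ'[y]$.

We claim that $g_e\in\cR'[y]$. Let $a'=\Delta(W')$ be one of the generators
of~$\fa'$. Suitably normalized, $a=\Delta(W'\oplus\F y)$ is an element of $\fa$
with $a_e=a'V$. By Proposition~\ref{prop:S2} we have $aF\in\cT$, and so $aF=xu$
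for some $u\in\cT$ by Lemma~\ref{lem:max}.

Let $U$ be of kind (ii), and let $I=U+\F e$. The element $u_{(U)}-aq_U$ of
$\cT_U$ is killed by~$x$, so it vanishes except in its $I$th component. That
component is divisible by $t_U^p$, by Lemma~\ref{lem:local}. As $t_U$ divides
$V_I$, it follows from (\ref{eq:crt}) that $u_I\equiv(a'Vg)_I$ modulo $t_U^p$.
Therefore
\[
u_e\equiv a'Vg_e\pmod{V^p}.
\]
The right side has smaller degree in $y$ than $V^p$, so it is the remainder of
$u_e$ on division by~$V^p$. Both $u_e$ and $V^p$ lie in $\cT'[y]$, and hence so
does $a'Vg_e$. As $a'$ was arbitrary, Proposition~\ref{prop:S2} for $E'$ shows
that $Vg_e\in\cR'[y]$. (For $n=1$, read $\fa'=\cR'=\cQ'=\F$.) Since $V$ is a
monic element of $\cR'[y]$, the claim follows.

Thus $g\in\cP$ and $xg=F$. It remains to check that $g_{(U)}\in\cR_U$. For $U$
of kind (i), this is the claim. For $U$ of kind (ii), the difference
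$g_{(U)}-q_U$ has at most one nonzero component, and this is divisible by
$t_U^{p-1}$; so part~2 of Lemma~\ref{lem:local} applies. For $U$ of kind (iii),
we have $xg_{(U)}\in\cR_U$, and part~3 of that lemma applies.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $A$ be a graded $\cT$-submodule of $\cR$ which contains~$1$. Suppose that,
for every nonzero $e\in E$,
\[
\Ann_\cR(x)\subseteq A\qquad\text{and}\qquad(\tau-1)A\subseteq xA.
\]
Then $A=\cR$.
\end{prop}

\begin{proof}
Suppose not, and let $f$ be a homogeneous element of $\cR\setminus A$ of least
degree. Consider the proper homogeneous ideal $J=\{s\in S: sf\in A\}$ of~$S$.

We show that $\partial J\subseteq J$ for each~$e$. By
Proposition~\ref{prop:divide}, $\tau f-f=xg$ with $g\in\cR$ of smaller degree
than~$f$. So $g\in A$. For $s\in J$ we have
\[
x\,(\partial s\cdot f+\tau s\cdot g)=(\tau-1)(sf)\in xA.
\]
Hence $\partial s\cdot f+\tau s\cdot g$ lies in $A+\Ann_\cR(x)=A$, and
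$\partial s\in J$.

By Proposition~\ref{prop:S2}, $J$ contains $\Delta(W)$ for every
$n$-dimensional $W\subset E^*$, and some of these have nonzero image in~$\cT$.
Let $s$ be a homogeneous element of~$J$, of least degree among those with
nonzero image in~$\cT$. Since $J$ is proper and $(p-1)^2>p$,
\[
0<\deg s\leq\frac{p^n-1}{p-1}<p^n-p^{n-1}.
\]
By minimality each $\partial s$ has zero image in~$\cT$. So the image of $s$ is
fixed by every~$\tau$, and hence by $\Sp(E)$. Choose $I$ with $s|_I\neq0$. The
stabilizer of $I$ in $\Sp(E)$ maps onto $\GL(I)$, so $s|_I$ is invariant under
$\GL(I)$. But by Dickson's theorem there is no nonzero invariant in this
degree.
\end{proof}

\paragraph{Chow rings}
We work over $\C$, and use the equivariant Chow ring $\CH^*_H(X)$ of a smooth
variety $X$ with an action of a linear algebraic group~$H$; see \cite{EG},
\cite{Totaro} and \cite{Totaro:book}. For a point this is $\CH^*BH$. It has
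pullbacks, Chern classes and transfers, all compatible with the cycle map to
cohomology. We need the following standard properties.
\begin{enumerate}
\item[(a)] If $H$ is a closed subgroup of $\Gamma$, then
$\CH^*_\Gamma(\Gamma/H)=\CH^*BH$.
\item[(b)] Restriction to an invariant open subset is surjective.
\item[(c)] For a representation $W$ of $H$, the powers of
$c_1(\mathcal O(1))$ generate $\CH^*_H(\PP(W))$ as a module over $\CH^*BH$.
\item[(d)] If $A$ is elementary abelian, then $\CH^*B(H\times A)$ is generated
over $\CH^*BH$ by first Chern classes of characters of~$A$.
\end{enumerate}
We also write $x$ for the first Chern class of the character
$g\mapsto\omega^{x(g)}$ of~$G$.

\begin{prop}\label{prop:chow}
The transvection $\tau$ lifts to an automorphism $\tilde\tau$ of~$G$ which
preserves the isomorphism class of~$\rho$, and satisfies
\[
\tilde\tau^*w-w\in x\cdot\CH^*BG\qquad\text{for all $w\in\CH^*BG$.}
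\]
\end{prop}

\begin{proof}
Regard $G$ as a subgroup of $\GL(\rho)$. For $i\in\F$, let $\rho_i$ be the
$\omega^i$-eigenspace of~$\tilde e$. Then $g\rho_i=\rho_{i+x(g)}$ for $g\in G$.
Let $D$ be the torus of all $d\in\GL(\rho)$ which act on each $\rho_i$ as a
scalar $d_i$, with $\prod_id_i=1$. It is centralized by $K$ and normalized
by~$G$, and $(gdg^{-1})_i=d_{i-x(g)}$. Since $p$ is odd, $D$ contains
$\tilde e$ as well as~$z$. An element of $D\cap G$ lies in the centre of~$K$,
so $D\cap G=\langle z,\tilde e\rangle$. Put $\Gamma=DG$.

Let $Q\subset\PP^{p-1}$ be the open torus on which no coordinate vanishes. The
homomorphism
\[
\pi\colon D\to Q,\qquad d\mapsto[\,d_{i+1}/d_i\,]_{i\in\F},
\]
is surjective. Its kernel consists of the $d$ with $d_i=d_0\lambda^i$ and
$d_0^p=\lambda^p=1$, and so equals $D\cap G$. Thus $\pi$ identifies $\Gamma/G$
with~$Q$. Under this identification $g\in G$ shifts the coordinates cyclically
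by~$x(g)$. So the action of $G$ on $Q$ extends to a linear action
on~$\PP^{p-1}$.

Choose $d\in D$ with $d_{i+1}/d_i=\omega^i$ for all~$i$. If $x(g)=1$, then
$g^{-1}dg=\tilde ed$, and so $d^{-1}gd=g\tilde e^{-1}$. As $d$ centralizes~$K$,
the formula $\tilde\tau(g)=d^{-1}gd$ defines an automorphism of $G$ which
lifts~$\tau$ and preserves the class of~$\rho$.

The points $q_0=\pi(1)$ and $q_1=\pi(d)$ are fixed by~$G$. Use (a) to view $w$
as an element of $\CH^*_\Gamma(Q)$, and restrict it to $\CH^*_G(Q)$. The
pullbacks of this class to the points $q_0=G$ and $q_1=dG$ are $w$ and
$\tilde\tau^*w$. By (b) and (c), the class is the restriction of an element
\[
\sum_iw_i\,c_1(\mathcal O(1))^i\in\CH^*_G(\PP^{p-1}),\qquad w_i\in\CH^*BG.
\]
Now $q_0$ and $q_1$ are the lines spanned by $(1)_i$ and $(\omega^i)_i$, and so
$c_1(\mathcal O(1))$ pulls back to $0$ and $\pm x$ respectively. Hence $w=w_0$
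and $\tilde\tau^*w=\sum_iw_i(\pm x)^i$.
\end{proof}

\paragraph{The cohomology ring modulo its nilradical}
Let $\cA$ be the image of $\CH^*BG$ in $h^*(G)$. It is a graded subring which
contains $\cT$ and~$\zeta$. We begin with the upper bound.

\begin{lemma}\label{lem:upper}
We have $\cA\subseteq\cR[\zeta]$. If $p\geq5$, then
$h^*(G)\subseteq\cR[\zeta]$.
\end{lemma}

\begin{proof}
Let $w=\sum_{i=0}^mf_i\zeta^i$, with $f_i\in\cP$, be a class of the kind in
question, and let $U\in\cU$. The subgroup $C=\psi^{-1}(U^\perp)$ is isomorphic
to $G_1\times U$, where $G_1$ is extraspecial of order~$p^3$. Let $\zeta_1$ be
the class $\zeta$ of~$G_1$, so that $h^*(C)\subseteq\cP_U[\zeta_1]$.

By Theorem~\ref{thm:p3}, the restrictions of $w$ and $\zeta$ to $C$ lie in
$\cR_U[\zeta_1]$. Here we use property (d) for classes in~$\cA$, and the
K\"unneth theorem for arbitrary classes when $p\geq5$. Restricting further
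to~$Z$ shows that $\zeta|_C$ is monic in~$\zeta_1$. So the leading coefficient
of $w|_C$ is $(f_m)_{(U)}$, which therefore lies in~$\cR_U$. Subtracting
$(f_m)_{(U)}\zeta|_C^m$ and repeating, we find that $(f_i)_{(U)}\in\cR_U$ for
all~$i$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be the extraspecial group of order $p^{2n+1}$ and exponent~$p$. For
every odd~$p$, the image of $\CH^*BG$ in $h^*(G)$ is $\cR[\zeta]$. If $p\geq5$,
then
\[
h^*(G)=\cR[\zeta].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper} it is enough to show that $\cR[\zeta]\subseteq\cA$. We
use induction on~$n$, the case $n=0$ being clear. Let $A\subseteq\cR$ be the
set of constant terms of the elements of $\cA\subseteq\cR[\zeta]$. This is a
graded $\cT$-submodule containing~$1$. We check the hypotheses of
Proposition~\ref{prop:criterion}.

Let $q\in\cR'[y]$. By induction, $q\,\zeta'^{\,p-1}$ is the image of a class in
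$\CH^*BK$. By Lemma~\ref{lem:transfer}, the transfer of this class has image
$-V^{p-1}q$. So $\Ann_\cR(x)\subseteq A$, by Lemma~\ref{lem:max}.

The automorphism $\tilde\tau$ of Proposition~\ref{prop:chow} fixes~$\zeta$, and
acts on coefficients in $\cP$ as~$\tau$. Taking constant terms in that
proposition gives $(\tau-1)A\subseteq xA$.

Hence $A=\cR$, which means that $\cR[\zeta]=\cA+\zeta\,\cR[\zeta]$. Since
$\zeta\in\cA$, induction on the degree completes the proof.
\end{proof}

\paragraph{Powers}
We return to the question considered in the main theorem of~\cite{GL}. The
third part of the next result is essentially Minh's theorem \cite{Minh}, with a
new proof. For $n\geq2$ it shows that the exponent $p$ in the first part cannot
be lowered.

\begin{theorem}\label{thm:powers}
Let $p$ be any odd prime.
\begin{enumerate}
\item For every $w\in h^*(G)$ we have $w^p\in\cT[\zeta]$.
\item For every $w\in h^*(G)$ we have $\kappa_0^2w\in\cT[\zeta]$.
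\item A polynomial in $\kappa_0,\dots,\kappa_{n-1}$ lies in $\cT$ if and only
if it lies in
$\F[\kappa_1^p,\dots,\kappa_{n-1}^p]+\kappa_0^2\,\F[\kappa_0,\dots,\kappa_{n-1}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in\cP$ be a coefficient of~$w$, and let $U\in\cU$. Restricting $w$ to
$\psi^{-1}(U)$ shows that the components of $f_{(U)}$ agree on~$U$. So
$f_{(U)}=s+g$, where $s\in\cT_U$ and $t_I$ divides $g_I$ for each $I\supset U$.
By part~2 of Lemma~\ref{lem:local}, $g^p\in\cT_U$. Similarly
$(\kappa_0^2f)_{(U)}\in\cT_U$, because $t_I^{p-1}$ divides $D_0(I^*)$. The
first two parts now follow from Proposition~\ref{prop:S2}.

Let $F\in\F[X_0,\dots,X_{n-1}]$. By (\ref{eq:leibniz}) and
Lemma~\ref{lem:kappa},
\[
\res_UF(\kappa_0,\dots,\kappa_{n-1})=d_0^{p-1}\sum_{r=0}^{n-1}d_r\,
\frac{\partial F}{\partial X_r}(0,d_0^p,\dots,d_{n-2}^p).
\]
Since $d_0,\dots,d_{n-2}$ are algebraically independent, the elements
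$d_0,\dots,d_{n-2},1$ are linearly independent over
$\F[d_0^p,\dots,d_{n-2}^p]$. So the residue vanishes if and only if $X_0$
divides every partial derivative of~$F$. This is the stated condition.
\end{proof}

\paragraph{The first new class}
We finish by finding the lowest degree in which $\cR$ differs from~$\cT$. The
map $\nu$ in the proof is an algebraic form of the Evens norm from~$K$, which
was also used in~\cite{Minh}.

\begin{theorem}\label{thm:theta}
Let $k=p^n-2p^{n-1}+1$. There is an element $\theta\in\cR$ of degree $k$ with
$\res_U(\theta)=d_0^{p-2}$ for every $U\in\cU$. Every residue of every element
of $\cR$ is divisible by $d_0^{p-2}$. The rings $\cR$ and $\cT$ agree in
degrees less than~$k$, and $\cR_k=\cT_k\oplus\F\theta$.
\end{theorem}

\begin{proof}
For $n=1$ take $\theta=\eps_0$. Let $n\geq2$, and assume the result for~$E'$.
Note that $k+1<p^n-p^{n-1}$.

\emph{Existence.} Let $\nu\colon S'\to S$ be the ring homomorphism with
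$\nu(\phi)=\phi^p-x^{p-1}\phi$ for $\phi\in E'^*$. For a Lagrangian $I$ of~$E$,
let $I'$ be the projection of $I\cap\ker x$ to~$E'$; this is a Lagrangian. If
$\phi$ vanishes on $I'$, then $\phi|_I$ is a multiple of~$x|_I$, and so
$\nu(\phi)$ vanishes on~$I$. Thus $\nu$ induces maps $S(I'^*)\to S(I^*)$, and
hence a ring homomorphism $\nu\colon\cP'\to\cP$.

We claim that $\nu(\theta')\in\cR$, with residues $x^{p-1}d_0^{p-2}$. If $U$ is
of kind (i), then $\nu(\theta')_{(U)}=\theta'^{\,p}_{(U')}$ lies in~$\cT_U$. If
$U$ is of kind (ii), then all $I\supset U$ have the same~$I'$, and again
$\nu(\theta')_{(U)}\in\cT_U$. In both cases $x|_U=0$, as required. If $U$ is of
kind (iii), let $U'\in\cU'$ be the projection of $U\cap\ker x$. Then $\nu$ maps
$\cT'_{U'}$ to $\cT_U$, and
\[
\nu(\eps_{U'})=\eps_U(\eps_U-x^{p-1})^{p-1},\qquad
d_0=x^{p-1}\,\nu\bigl(D_0(U'^*)\bigr)\big|_U.
\]
The first of these has residue $x^{(p-1)^2}$. So the residue of $\nu(\theta')$
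is $x^{(p-1)^2}(d_0/x^{p-1})^{p-2}=x^{p-1}d_0^{p-2}$, proving the claim.

As $x$ was an arbitrary nonzero linear form, there is also an element $f\in\cR$
of degree $k+p-1$ with residues $y^{p-1}d_0^{p-2}$. Applying
Proposition~\ref{prop:divide} repeatedly, we may write
$(\tau-1)^{p-1}f=-x^{p-1}\theta_x$ with $\theta_x\in\cR$ of degree~$k$. Since
$(\tau-1)^{p-1}y^{p-1}=-x^{p-1}$, we have $\res_U(\theta_x)=d_0^{p-2}$ whenever
$x|_U\neq0$.

For two nonzero linear forms $x_1$ and $x_2$, all the residues of
$x_1x_2(\theta_{x_1}-\theta_{x_2})$ vanish. Two applications of part~3 of
Lemma~\ref{lem:max} show that $\theta_{x_1}-\theta_{x_2}\in\cT$. Each $U$
carries some nonzero linear form, so any $\theta_x$ will serve as~$\theta$.

\emph{Divisibility.} Let $f$ be homogeneous of least degree in
$\cR\setminus\cT$. By Proposition~\ref{prop:divide}, $\tau f-f\in\cT$ for
every~$\tau$. So the family of residues of $f$ is invariant under $\Sp(E)$,
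which is transitive on~$\cU$.

If $n=2$, then $U$ is a line, and invariance forces $\res_U(f)=c\,d_0^j$ for
all~$U$, where $c\neq0$ and $j\leq p-2$. Suppose that $j<p-2$. Then
$x^{(p-1)(p-2-j)}f-c\theta$ has degree~$k$, and its residue along $U$ is
nonzero exactly when $x|_U=0$. This contradicts part~3 of Lemma~\ref{lem:max}.
So $j=p-2$, and every residue is divisible by $d_0^{p-2}$ for reasons of
degree.

If $n\geq3$, let $g\in\cR$ and let $e$ be a nonzero element of~$U$. Since
$g_e\in\cR'[y]$, induction shows that $\res_U(g)$ is divisible by
$\phi^{(p-1)(p-2)}$ for each nonzero $\phi\in U^*$ which vanishes on~$e$. As
$\dim U\geq2$, every $\phi$ vanishes on some~$e$. Hence $d_0^{p-2}$ divides
$\res_U(g)$.

Thus $\cR$ and $\cT$ agree below degree~$k$. In degree $k$ the residues are
scalar multiples of $d_0^{p-2}$, and by invariance the scalar does not depend
on~$U$.
\end{proof}

\begin{coroll}\label{cor:notch}
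Let $p$ be odd and $n\geq2$. The element $\theta$ is the image of a class in
$\rH^{2k}(G,\mathbb Z)$. It does not lie in the subring of $h^*(G)$ generated
by Chern classes and by all transfers from proper subgroups.
\end{coroll}

\begin{proof}
By Theorem~\ref{thm:main}, $\theta$ comes from the Chow ring. Every transfer
from a proper subgroup factors through a maximal subgroup. By
Lemma~\ref{lem:transfer}, the subring in question is therefore generated by
$\cT$ and elements of degree at least $p^n-p^{n-1}$. This exceeds~$k$, and
$\theta\notin\cT$.
\end{proof}

\begin{coroll}\label{cor:n2}
If $n=2$, then $\cR=\cT+\cT\theta+\cT\kappa_1+\cT\kappa_0$. So for $p\geq5$ the
ring $h^*(G)$ is generated by Chern classes and one further class, of
cohomological degree $2(p-1)^2$.
\end{coroll}

\begin{proof}
We apply Proposition~\ref{prop:criterion} to the right side~$A$. The residues
of $\theta$, $\kappa_1$ and $\kappa_0$ are $d_0^{p-2}$, $d_0^{p-1}$
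and~$d_0^p$. So $\tau-1$ sends each of these elements into~$\cT$, and hence
into $x\cT$ by Lemma~\ref{lem:max}. It follows that $(\tau-1)A\subseteq xA$.

Here $\cR'=\cT'\oplus\F\eps'$ and $V=y^p-\eps'y$, where $\eps'$ is the element
$\eps_0$ for~$E'$. So $\Ann_\cR(x)$ is generated over $\cT$ by $V^{p-1}$ and
$V^{p-1}\eps'$. By Lemma~\ref{lem:local}, their residues are $d_0^{p-1}$ and
$d_0^p$ when $x|_U=0$, and are zero otherwise. Since $x^{p-1}|_U=d_0$ whenever
$x|_U\neq0$, they are congruent modulo $\cT$ to $\kappa_1-x^{p-1}\theta$ and
$\kappa_0-x^{p-1}\kappa_1$. Hence $\Ann_\cR(x)\subseteq A$.
\end{proof}

\end{document}
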